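\documentclass[a4paper,11pt,fleqn]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\pr[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Analytic Inequalities for Quantum Marginals]{Overlapping Quantum Marginals Admit No Finite System of Analytic Inequalities}
\author{Claude}
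\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all cases in which the quantum marginal problem for mixed states can be solved by finitely many simultaneous polynomial or real analytic inequalities. This is possible only when the prescribed subsystems are disjoint. Otherwise it fails even locally, near positive definite marginals with simple spectra, so that inequalities between entropies and eigenvalues do not help. We also settle the same question for Coleman's $N$-representability problem. In particular, the two-body density matrices of $N$ fermions in $r$ orbitals have no such description for $3\leq N\leq r-3$. For standard families of growing systems, a description by cases needs exponentially many cases.
\end{abstract}
\maketitle

\section{Introduction}
A tuple of density matrices on subsystems of a quantum system is \emph{compatible} if its members are the partial traces of one global state. The compatible tuples form a compact convex set, and the \emph{quantum marginal problem} asks for a description of this set. Its fermionic version is the \emph{$N$-representability problem} posed by Coleman \cite{Col}.

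The known solutions are finite lists of inequalities. Coleman gave such a list for one-body density matrices. For pure global states and disjoint subsystems, Klyachko found finitely many linear inequalities between eigenvalues, see \cite{Kly} and \cite{AK}. Much less is known when the subsystems overlap. Carlen, Lebowitz and Lieb \cite{CLL} asked when two states $\rho_{AB}$ and $\rho_{BC}$ are compatible, and studied entropy inequalities as necessary conditions. For three qubits and two \emph{equal} marginals, Chen, Ji, Kribs, L\"utkenhaus and Zeng \cite{CJKLZ} showed that the single inequality
\[
\tr\rho_B^2\geq\tr\rho_{AB}^2-4\sqrt{\det\rho_{AB}}
\]
decides the question. For arbitrary subsystems, Fraser \cite{Fra} found a complete but infinite family of polynomial matrix inequalities. For two-body fermionic density matrices there are the matrix inequalities of Garrod and Percus \cite{GP} and of Erdahl \cite{Erd}, and the hierarchy of Mazziotti \cite{Maz}.

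Can a finite list be complete when the subsystems overlap? To our knowledge this has remained open in general. Hardness results such as \cite{LCV} do not answer it: the classical marginal problem is also computationally hard, yet finitely many linear inequalities solve it in each fixed size.

The closest earlier results concern special cases. Johnson and Viola \cite{JV} computed the compatible Werner states of three parties. For two marginals, one can read off from their region that polynomial inequalities do not suffice. However, the obstruction lies at singular marginals, where entropies and square roots are not analytic, so it does not exclude a criterion like the one displayed above. Blakaj and Wolf \cite{BW} proved that the marginals of translation invariant \emph{infinite} chains do not form a semi-algebraic set. Obstructions to polynomial or spectrahedral descriptions have also been found for Bell correlations \cite{LMSWZ} and for graph elliptopes \cite{LMT}.

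We answer the question for every finite system. Call a tuple of marginals \emph{non-degenerate} if its members and all their partial traces are positive definite with simple spectrum. Near such a tuple, eigenvalues, spectral projections, matrix powers and logarithms are analytic, and hence so are the usual entropies.

\begin{Thm*}
Consider finitely many parties of dimensions at least $2$ and a family of subsystems, none contained in another. If two of the subsystems intersect, then there is a non-degenerate compatible tuple in no neighbourhood of which compatibility is equivalent to finitely many simultaneous real analytic inequalities.
\end{Thm*}

For disjoint subsystems every tuple of states is compatible, so the hypothesis is necessary. For fermions the answer is as follows.

\begin{Thm*}
Let $1\leq p\leq N\leq r$, and let $K$ be the set of $p$-body density matrices of mixed states of $N$ fermions in $r$ orbitals. These four conditions are equivalent:\\
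(a) $p=1$ or $p\geq\min(N,r-N)$.\\
(b) $K$ is defined by a linear matrix inequality.\\
(c) $K$ is defined by finitely many simultaneous polynomial inequalities.\\
(d) Near each of its positive definite points, $K$ is defined by finitely many simultaneous analytic inequalities.
\end{Thm*}

All these sets are semi-algebraic, so they can be described if one allows case distinctions. We bound the number of cases from below. For example, it is at least $(3/2)^{\lfloor n/3\rfloor}$ for the nearest-neighbour marginals of a chain of $n$ qubits.

The mechanism is already visible for the two-body marginals of three qubits. Choose four points $q_{ac}\in\R^2$, indexed by $a,c\in\{\pm1\}$. Put the first two qubits in a uniformly random basis state $\ket{ac}$, and give the third the Bloch vector $ac\cdot q_{ac}$. The two-body marginals do not change if all four points are translated by the same vector. Now let one point be the origin and let the other three lie on the unit circle. If they form an acute triangle, no smaller disc contains them, and the marginals lie on the boundary of the compatible set. If the triangle is obtuse, a translation moves all points into the open unit disc, and the marginals lie in the interior. Passing through a right triangle, we obtain an analytic arc that runs along the boundary and then enters the interior. An analytic function that cuts out the boundary along the first part of the arc must also change sign along the second part, where it then excludes compatible marginals.

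Section \ref{sec:setup} fixes notation and treats the cases that do have a finite description. In Section \ref{sec:criterion} we turn the argument just sketched into a criterion. Section \ref{sec:chain} deals with two marginals $\rho_{AB}$ and $\rho_{BC}$, which need a different arc. In Section \ref{sec:general} we extend the example above and prove the first theorem. Fermions are the subject of Section \ref{sec:fermions}.

\section{Setup and basic facts}\label{sec:setup}
\begin{Def}
Let $\cH$ be a finite-dimensional complex Hilbert space, and let $\cL$ be a real vector space of hermitian operators on $\cH$ that contains the identity. For a hermitian operator $\rho$, let $\pi(\rho)\in\cL^*$ be the functional $H\mapsto\tr(H\rho)$. If $\tr\rho>0$, write $[\rho]=\pi(\rho)/\tr\rho$. The \emph{marginal body} of $\cL$ is
\[
K=\{[\rho]\colon \rho\succeq0,\ \rho\neq0\}.
\]
We regard it as a subset of the affine space $\cA=\{x\in\cL^*\colon x(I)=1\}$.
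\end{Def}

\begin{Rem}\label{Rem:tests}
Let $\rho$ be hermitian with positive trace. If $\pi(\rho)=\pi(\rho')$ for some $\rho'\succeq0$, then $[\rho]\in K$. If $\tr(H\rho)<0$ for some positive semi-definite $H\in\cL$, then $[\rho]\notin K$.
\end{Rem}

\begin{Exm}\label{Exm:parties}
Let $\cH=\C^{d_1}\otimes\dots\otimes\C^{d_n}$ with all $d_i\geq2$. A \emph{scenario} is a non-empty family $\cS$ of subsets of $\{1,\dots,n\}$, none contained in another. Let $\cL$ be spanned by the hermitian operators that act on the parties in a single set $S\in\cS$. Then $\pi(\rho)$ can be identified with the tuple of partial traces $(\rho_S)_{S\in\cS}$. We denote the marginal body by $K_\cS$.
\end{Exm}

\begin{Exm}\label{Exm:fermions}
Let $\cH=\bigwedge^N\C^r$ and $1\leq p\leq N$. Write $a_i$ for the annihilation operators and $n_i=a_i^*a_i$ for the occupation numbers. For $J=\{j_1<\dots<j_k\}$, put $a_J=a_{j_k}\cdots a_{j_1}$ and $n_J=a_J^*a_J$. A \emph{$p$-body operator} is a linear combination of monomials $a_J^*a_{J'}$ with $|J|=|J'|\leq p$. The product of a $k$-body and an $l$-body operator is a $(k+l)$-body operator.

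Let $\cL$ consist of the hermitian $p$-body operators, restricted to $\cH$. It is spanned by combinations of the monomials with $|J|=|J'|=p$, because $\sum_ia_J^*n_ia_{J'}=(N-|J|)a_J^*a_{J'}$ on $\cH$. So $\pi(\rho)$ can be identified with the \emph{$p$-body density matrix}
\[
\Gamma=\big(\tr(\rho\,a_{J'}^*a_J)\big)_{|J|=|J'|=p}.
\]
We denote the marginal body by $K_{p,N,r}$.
\end{Exm}

A \emph{spectrahedron} is the solution set of a linear matrix inequality.

\begin{Prop}\label{Prop:easy}
If the members of $\cS$ are pairwise disjoint, then $K_\cS$ is a spectrahedron. If $p=1$ or $p\geq\min(N,r-N)$, then $K_{p,N,r}$ is a spectrahedron.
\end{Prop}

\begin{proof}
For disjoint subsystems, tensor products show that $K_\cS$ is defined by $\rho_S\succeq0$ for all $S\in\cS$. For $p=1$, Coleman's theorem \cite{Col} says that a hermitian matrix $\Gamma$ of trace $N$ lies in $K_{1,N,r}$ if and only if $0\preceq\Gamma\preceq I$.

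For $|J|=|J'|=N$, both $a_J^*a_{J'}$ and $a_{J^c}a_{J'^c}^*$ restrict, up to sign, to the matrix unit of $\cH$ indexed by $(J,J')$. The second is an $(r-N)$-body operator by the anticommutation relations. So for $p\geq\min(N,r-N)$ the map $\pi$ is injective, and $K_{p,N,r}$ is affinely isomorphic to the set of all states on $\cH$.
\end{proof}

\section{Analytic Inequalities and Arcs in the Boundary}\label{sec:criterion}
\begin{Def}
Let $U\subset\cA$ be open. A subset of $U$ is \emph{basic} if it has the form $\{g_1\geq0,\dots,g_k\geq0\}$ with real analytic functions $g_j\colon U\to\R$. For $x\in K$, let $\tau(K,x)$ be the least $l$ such that, for some open neighbourhood $U$ of $x$, the set $K\cap U$ is a union of $l$ basic subsets of $U$. We call $K$ \emph{locally basic} at $x$ if $\tau(K,x)=1$.
\end{Def}

\begin{Rem}\label{Rem:minors}
The number $\tau(K,x)$ is finite, because a closed semi-algebraic set is a finite union of sets defined by simultaneous non-strict polynomial inequalities (\cite{BCR}, Theorem 2.7.2). A matrix inequality is equivalent to the non-negativity of all principal minors. Hence spectrahedra are defined by polynomial inequalities, and allowing analytic matrix inequalities does not change the notion of a basic set.
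\end{Rem}

A convex body cannot be defined by finitely many polynomial inequalities if the Zariski closure of its boundary has a regular point in its interior, see \cite{Sin}, Lemma 4.2. We need a local, analytic and quantitative form of this principle. It is an instance of Br\"ocker's method of fans (cf.~\cite{ABR}), and we give a direct proof.

A statement about $y\in\R_{>0}^q$ holds \emph{eventually} if it holds for all sufficiently small $y_1$, all $y_2$ that are sufficiently small in terms of $y_1$, and so on. Finitely many statements that hold eventually also hold simultaneously, at points arbitrarily close to $0$.

\begin{Lem}\label{Lem:signs}
Let $f$ be a non-zero analytic germ at $0\in\R^q$. There are $c\in\{\pm1\}$ and a multi-index $\alpha$ such that, eventually,
\[
\sign f(\epsilon_1y_1,\dots,\epsilon_qy_q)=c\,\epsilon^\alpha\quad\text{for all }\epsilon\in\{\pm1\}^q.
\]
\end{Lem}

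\begin{proof}
We use induction on $q$, the case $q=0$ being clear. Write $f=y_q^kg$, where $g(y_1,\dots,y_{q-1},0)$ is a non-zero germ. Apply the induction hypothesis to this germ. Once $y_1,\dots,y_{q-1}$ are fixed, the sign of $g$ does not change for small $y_q$. So we may take $\alpha_q=k$.
\end{proof}

\begin{Thm}\label{Thm:count}
Let $x(s_1,t_1,\dots,s_m,t_m)$ be an analytic map from a neighbourhood of $0\in\R^{2m}$ to $\cA$. Suppose that, for each choice of signs of the variables and eventually in $(|s_1|,|t_1|,\dots,|s_m|,|t_m|)$, the point $x$ lies in $K$ if and only if there is no $i$ with $s_i<0$ and $t_i<0$. Then $\tau(K,x(0))\geq(3/2)^m$.
\end{Thm}

\begin{proof}
Note that $x(0)\in K$, since $K$ is closed. Let $K\cap U=B_1\cup\dots\cup B_l$ with basic subsets $B_j$ of a neighbourhood $U$ of $x(0)$. Choose $y\in\R_{>0}^{2m}$ such that the $4^m$ points $x_\epsilon=x(\epsilon_1y_1,\dots,\epsilon_{2m}y_{2m})$ lie in $U$ and satisfy the hypothesis. By Lemma \ref{Lem:signs} we may also assume that every function $g$ used to define the $B_j$ either vanishes at all $x_\epsilon$ or satisfies $\sign g(x_\epsilon)=c\,\epsilon^\alpha$. Hence
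\[
C_j=\{\epsilon\colon x_\epsilon\in B_j\}
\]
is empty or a coset of a subgroup of $\{\pm1\}^{2m}$.

The union of the $C_j$ is $G^m$, where $G=\{\pm1\}^2\setminus\{(-1,-1)\}$. The projection of a non-empty $C_j$ to one of the $m$ factors is a coset contained in $G$, so it has at most two elements. Thus $|C_j|\leq2^m$, and $l\cdot2^m\geq3^m$.
\end{proof}

\begin{Def}
A \emph{transition} for $\cL$ consists of an analytic family of hermitian operators $\rho(s,t)$ of positive trace, defined for small $|s|$ and $|t|$, and of operators $H(s)\in\cL$ for $s<0$, with the following properties.\\
(T1) If $t\geq0$, then $\rho(s,t)\succeq0$.\\
(T2) If $s<0$, then $H(s)\succeq0$ and $\tr(H(s)\rho(s,t))=c(s)\,t$ with $c(s)>0$.\\
(T3) If $s>0$, and $|t|$ is sufficiently small in terms of $s$, then $\pi(\rho(s,t))=\pi(\rho')$ for some $\rho'\succeq0$.\\
We call $H$ the \emph{witness} and $[\rho(0,0)]$ the \emph{base point} of the transition.
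\end{Def}

\begin{Cor}\label{Cor:transition}
The marginal body is not locally basic at the base point of a transition.
\end{Cor}

\begin{proof}
By Remark \ref{Rem:tests}, Theorem \ref{Thm:count} applies with $m=1$ to $x=[\rho(s,t)]$.
\end{proof}

\begin{Rem}\label{Rem:add}
Let $\theta(s)\succeq0$ be an analytic family with $\tr(H(s)\theta(s))=0$ for $s<0$. Then $\rho(s,t)+\theta(s)$ is again a transition, with the same witness. This is how we will make base points non-degenerate.
\end{Rem}

\section{Two Overlapping Marginals}\label{sec:chain}
In this section there are three parties $A,B,C$, and $\cS=\{AB,BC\}$. We begin with qubits.

\begin{Prop}\label{Prop:qubits}
For $d_A=d_B=d_C=2$ there is a transition with non-degenerate base point.
\end{Prop}

\begin{proof}
For $w\in\R_{\geq0}^{\{0,1\}^3}$ put
\begin{align*}
\psi&=\sqrt{w_{100}}\,\ket{100}+\sqrt{w_{010}}\,\ket{010}+\sqrt{w_{001}}\,\ket{001},\\
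\psi'&=\sqrt{w_{011}}\,\ket{011}+\sqrt{w_{101}}\,\ket{101}+\sqrt{w_{110}}\,\ket{110},\\
\rho_w&=\pr{\psi}+\pr{\psi'}+w_{000}\pr{000}+w_{111}\pr{111}.
\end{align*}
The diagonals of the two marginals of $\rho_w$ are the classical marginals of $w$. Their off-diagonal parts are $f(w)F$ on $AB$ and $g(w)F$ on $BC$, where $F=\ket{01}\langle10|+\ket{10}\langle01|$ and
\[
f(w)=\sqrt{w_{100}w_{010}}+\sqrt{w_{011}w_{101}},\qquad
g(w)=\sqrt{w_{010}w_{001}}+\sqrt{w_{101}w_{110}}.
\]
Set $z=e^{-s}$, and define $w$ and a second vector $\eta$ by
\[
\begin{array}{c|cccccccc}
 &000&100&010&001&011&101&110&111\\\hline
w&0&4&1&1/(4z^2)&4&1&z^2/4&1\\
\eta&1&-1&-z&-1&z&1&z&-z
\end{array}
\]
Let $\rho(s,t)=(1-t)\rho_w+t\diag(w)$. This family is analytic and satisfies (T1).

For (T2), let $H(s)=h_{AB}\otimes I+I\otimes h_{BC}$ with
\begin{align*}
h_{AB}&=\tfrac32(z^2-1)\pr{00}+\tfrac12\pr{01}+\tfrac12\pr{10}-F,\\
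h_{BC}&=\tfrac12(3+z^2)\pr{01}+2\pr{10}-zF.
\end{align*}
This operator preserves the number of ones. It has the eigenvalue $\frac32(z^2-1)$ on $\ket{000}$ and the eigenvalue $0$ on $\ket{111}$. In the bases $(100,010,001)$ and $(011,101,110)$, its other two blocks are
\[
\begin{pmatrix}\frac12&-1&0\\-1&\frac52&-z\\0&-z&2z^2\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\frac12&-1&0\\-1&2+\frac{z^2}2&-z\\0&-z&2\end{pmatrix}.
\]
The associated quadratic forms are
\[
\tfrac12(x_1-2x_2)^2+\tfrac12(x_2-2zx_3)^2\quad\text{and}\quad\tfrac12(x_1-2x_2)^2+\tfrac12(zx_2-2x_3)^2.
\]
They vanish at $\psi=(2,1,\frac1{2z})$ and $\psi'=(2,1,\frac z2)$, respectively. So $H(s)\succeq0$ for $s<0$, and $\tr(H(s)\rho(s,t))=t\tr(H(s)\diag(w))$. The last trace is positive.

For (T3), let $s>0$, so that $z<1$. The classical marginals of $\eta$ on $AB$ and on $BC$ vanish, and
\[
\frac{d}{d\delta}\Big|_{\delta=0}f(w+\delta\eta)=\frac{d}{d\delta}\Big|_{\delta=0}g(w+\delta\eta)=\Big(-\frac14-z\Big)+\Big(\frac z4+1\Big)=\frac34(1-z)>0.
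\]
Fix $\delta>0$ so small that $w'=w+\delta\eta$ is non-negative, $f(w')>f(w)$ and $g(w')>g(w)$. For small $|t|$, the numbers $(1-t)f(w)$ and $(1-t)g(w)$ lie in $[0,f(w')]$ and $[0,g(w')]$. Partial dephasing of $A$ multiplies the off-diagonal part of the $AB$-marginal by any prescribed factor in $[0,1]$, and it preserves the $BC$-marginal. The same holds for $C$ with the roles exchanged. Applied to $\rho_{w'}$, these two channels give the required $\rho'$.

Finally, the marginals of $\rho(0,0)$ on $AB$ and $BC$ have the spectra $\{\frac14,1,\frac54,9\}$ and $\{\frac14,\frac94,4,5\}$. Each one-party marginal has the spectrum $\{\frac{21}4,\frac{25}4\}$.
\end{proof}

\begin{Thm}\label{Thm:chain}
For all $d_A,d_B,d_C\geq2$, the scenario $\{AB,BC\}$ has a transition with non-degenerate base point.
\end{Thm}

\begin{proof}
Split each party into the \emph{inner} space, spanned by $\ket0$ and $\ket1$, and the \emph{outer} space, spanned by the remaining basis vectors. Extend $\rho(s,t)$, $h_{AB}$ and $h_{BC}$ by zero, and then add $\frac32\sum_{\gamma\geq2}\pr{0\gamma}$ to $h_{BC}$. The resulting operator $H(s)$ is block diagonal for these splittings. For $s<0$ its new blocks are as follows.
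\begin{itemize}
\item If $B$ is outer, the block is zero.
\item If only $A$ is outer, it is given by the old $h_{BC}$. This operator is positive semi-definite, and its kernel is spanned by $\ket{00}$ and $\ket{11}$.
\item If only $C$ is outer, it is given by $h_{AB}+\frac32I\otimes\pr0$. This operator is positive semi-definite and annihilates $\ket{10}+2\ket{01}$.
\item If $A$ and $C$ are outer and $B$ is inner, it is given by $\frac32\pr0$ on $B$.
\end{itemize}
So $H(s)\succeq0$, and we still have a transition. Moreover $H(s)$ annihilates the vectors
\[
\ket{\alpha00},\ \ket{\alpha11}\ (\alpha\geq2),\qquad\ket{10\gamma}+2\ket{01\gamma}\ (\gamma\geq2),\qquad\ket{\alpha\beta\gamma}\ (\beta\geq2),
\]
where $\alpha$ and $\gamma$ are arbitrary in the last family. By Remark \ref{Rem:add} we may add $\sum_v\varepsilon_v\pr v$ to $\rho$, where $v$ runs over these vectors and $\varepsilon_v>0$.

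Consider the marginal of the new $\rho(0,0)$ on $AB$, on $BC$ or on a single party. Its inner block is a small perturbation of the old marginal. The rest of it is diagonal, and the diagonal entries are pairwise distinct non-zero linear forms in the $\varepsilon_v$ with non-negative coefficients. For small generic $\varepsilon_v>0$, the base point is therefore non-degenerate.
\end{proof}

\begin{Cor}
For $\cS=\{AB,BC\}$ there is a point $x$ with $\tau(K_\cS,x)\geq(3/2)^{\lfloor d_B/2\rfloor}$.
\end{Cor}

\begin{proof}
Choose $m=\lfloor d_B/2\rfloor$ orthogonal two-dimensional subspaces of $B$. Using the $i$-th one as the inner space, let $(\rho_i,H_i)$ be the transition from the last proof, without the added terms $\varepsilon_v\pr v$. Then $H_i\rho_j=0$ for $i\neq j$. By (T1)--(T3) and Remark \ref{Rem:tests}, Theorem \ref{Thm:count} applies to $[\sum_i\rho_i(s_i,t_i)]$.
\end{proof}

\section{Enclosing Discs and Arbitrary Scenarios}\label{sec:general}
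We now develop the example from the introduction. Fix $p\geq2$. For $y\in\{\pm1\}^p$ let $\chi(y)=y_1\cdots y_p$ be its \emph{parity}. Every function on $\{\pm1\}^p$ is a multilinear polynomial, and it has degree at most $p-1$ if and only if it is orthogonal to $\chi$. For $|s|<\pi/4$, define functions $q\colon\{\pm1\}^p\to\R^2$ and $\lambda\colon\{\pm1\}^p\to\R$ by
\[
\begin{array}{c|cccc}
(y_1,\;y_2\cdots y_p)&(+,+)&(-,-)&(+,-)&(-,+)\\\hline
q(y)&(1,0)&(-\cos s,\sin s)&(0,1)&(0,0)\\
\lambda(y)&\cos s&1&-\sin s&0
\end{array}
\]
Put $b=\chi q$. Note that $|b|\leq1$, with equality wherever $\lambda\neq0$.

\begin{Lem}\label{Lem:disc}
(a) Let $s<0$. Then $\lambda\geq0$, and $\lambda b$ has degree at most $p-1$. Moreover $\lambda=\kappa(1+\chi)+\mu$, where $\kappa>0$ is a constant and $\mu$ has degree at most $p-1$.\\
(b) Let $s>0$. There is $u\in\R^2$ such that $|(1-t)b(y)-\chi(y)u|<1$ for all $y$ and all sufficiently small $|t|$.\\
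(c) Let $s=0$. If $y$ and $y'$ have opposite parities, then $0<|b(y)+b(y')|<2$ and $b(y)\neq b(y')$.
\end{Lem}

\begin{proof}
(a) The four columns of the table occur equally often, and the four values of $\lambda q$ sum to zero. So $\lambda b=\chi\lambda q$ is orthogonal to $\chi$. For $\kappa$ take the mean of $\chi\lambda$, which is $(1+\cos s+\sin s)/4$.\\
(b) The vector $(\sin\frac s2,\cos\frac s2)$ has positive inner product with the three unit vectors in the table. If $u$ is a small positive multiple of it, then $|q(y)-u|<1$ for all $y$. These strict inequalities persist when $q$ is replaced by $(1-t)q$.\\
(c) One of the two vectors is $(\pm1,0)$, and the other is $(0,-1)$ or $(0,0)$.
\end{proof}

For $v\in\R^2$ we write $\sigma(v)=\left(\begin{smallmatrix}v_1&v_2\\v_2&-v_1\end{smallmatrix}\right)$. This matrix has the eigenvalues $\pm|v|$, and $\tr(\sigma(v)\sigma(v'))=2\langle v,v'\rangle$.

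\begin{Prop}\label{Prop:simplex}
Let $p\geq2$, and let $\cS$ consist of all $p$-element subsets of a set of $p+1$ parties of arbitrary dimensions at least $2$. Then there is a transition with non-degenerate base point.
\end{Prop}

\begin{proof}
Number the parties $0,1,\dots,p$. On party $0$, let $P$ be the projection onto the span of $\ket0$ and $\ket1$, and extend $\sigma(v)$ by zero. On each party $j\geq1$, choose a diagonal operator $Z_j$ with spectrum $\{\pm1\}$. Let $\omega_{j,\pm}$ be its two spectral projections, normalised to have trace $1$, and put $\omega_y=\bigotimes_j\omega_{j,y_j}$. A function of $y$ can be evaluated at the commuting tuple $Z=(Z_1,\dots,Z_p)$. Define
\begin{align*}
\rho(s,t)&=\sum_y\big(P+(1-t)\sigma(b(y))\big)\otimes\omega_y,\\
H(s)&=\lambda(Z)-\sigma\big((\lambda b)(Z)\big)-(I-P)\mu(Z).
\end{align*}
Here $\sigma(v(Z))$ stands for $\sigma(1,0)\otimes v_1(Z)+\sigma(0,1)\otimes v_2(Z)$. Condition (T1) is clear.

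The first term of $H(s)$ does not involve party $0$. By Lemma \ref{Lem:disc}(a), each monomial in the other two terms omits one of the parties $1,\dots,p$. So $H(s)\in\cL$. On the joint eigenspace $Z=y$, it acts on party $0$ as
\[
\lambda(y)\big(P-\sigma(b(y))\big)+\kappa(1+\chi(y))(I-P)\succeq0.
\]
It follows that $\tr(H(s)\rho(s,t))=2t\sum_y\lambda(y)$, which proves (T2).

For (T3), take $u$ from Lemma \ref{Lem:disc}(b) and set
\[
D=\sum_y\chi(y)\,\sigma(u)\otimes\omega_y=\sigma(u)\otimes\bigotimes_{j=1}^p(\omega_{j,+}-\omega_{j,-}).
\]
Every tensor factor on the right has trace zero, so $\pi(D)=0$. By the choice of $u$ we have $\rho(s,t)-D\succeq0$ for small $|t|$.

It remains to adjust the base point. Let $e$ run over the product basis of the parties $1,\dots,p$, and let $y_e$ be the eigenvalue of $Z$ on $e$. The positive semi-definite operators
\[
\big(P+\sigma(b(y_e))\big)\otimes\pr e\qquad\text{and}\qquad\pr k\otimes\pr e\quad(k\geq2,\ \chi(y_e)=-1)
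\]
are orthogonal to $H(s)$. Call them $\theta_i(s)$, and add $\sum_i\varepsilon_i\theta_i(s)$ to $\rho$, with all $\varepsilon_i>0$.

Let $T$ be a proper subset of the parties. If $0\notin T$, then the $T$-marginals of the $\theta_i(0)$ include a positive multiple of every diagonal matrix unit. If $0\in T$, then $T$ omits some $j\geq1$, so every basis vector $e'$ of $T\setminus\{0\}$ has extensions $e$ of both parities. Sums of the $T$-marginals therefore give $\pr k\otimes\pr{e'}$ for all $k\geq2$. By Lemma \ref{Lem:disc}(c), they also give $(2P+\sigma(v))\otimes\pr{e'}$ for some $v$ with $0<|v|<2$.

In both cases the new $T$-marginal is positive definite, and some linear combination of the $T$-marginals of the $\theta_i(0)$ has simple spectrum. So the discriminant of the characteristic polynomial of the new $T$-marginal is a non-zero polynomial in the $\varepsilon_i$. A generic choice of $\varepsilon_i>0$ works for all $T$ at once.
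\end{proof}

The two constructions together cover every scenario.

\begin{Thm}\label{Thm:main}
For every scenario $\cS$ and all dimensions $d_i\geq2$, these four conditions are equivalent:\\
(a) The members of $\cS$ are pairwise disjoint.\\
(b) $K_\cS$ is a spectrahedron.\\
(c) $K_\cS$ is defined by finitely many simultaneous polynomial inequalities.\\
(d) $K_\cS$ is locally basic at each of its non-degenerate points.
\end{Thm}

\begin{proof}
Proposition \ref{Prop:easy} and Remark \ref{Rem:minors} give (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). Suppose that distinct members $S,S'\in\cS$ intersect. Call a set of parties \emph{covered} if it lies in a member of $\cS$. Then $S\cup S'$ is not covered, so it contains a minimal uncovered set $M_0$, and $|M_0|\geq2$.

If $|M_0|\geq3$, put $M=M_0$. The covered subsets of $M$ are exactly its proper subsets, and we take the transition $(\rho,H)$ on $M$ from Proposition \ref{Prop:simplex}. If $|M_0|=2$, then $M_0=\{A,C\}$ with $A\in S\setminus S'$ and $C\in S'\setminus S$. Choose $B\in S\cap S'$ and put $M=\{A,B,C\}$. The maximal covered subsets of $M$ are $AB$ and $BC$, and we take the transition on $M$ from Theorem \ref{Thm:chain}.

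Let $\omega$ be a product of positive definite diagonal states on the parties outside $M$. The marginal of $\rho\otimes\omega$ on a covered set $T$ is $\rho_{T\cap M}\otimes\omega_{T\setminus M}$. Hence $(\rho\otimes\omega,H\otimes I)$ is a transition for $\cS$. For generic $\omega$ its base point is non-degenerate, and Corollary \ref{Cor:transition} shows that (d) fails.
\end{proof}

\begin{Cor}\label{Cor:cases}
Suppose that $\cS$ contains $m$ pairs of distinct intersecting sets $S_i,S_i'$ whose unions $S_i\cup S_i'$ are pairwise disjoint. Then $\tau(K_\cS,x)\geq(3/2)^m$ for some $x$. For the $k$-body marginals of $n$ parties with $2\leq k<n$, one can take $m=\lfloor n/(k+1)\rfloor$. For nearest neighbours in a chain, one can take $m=\lfloor n/3\rfloor$.
\end{Cor}

\begin{proof}
The last proof gives transitions $(\rho_i,H_i)$ on disjoint sets $M_i\subset S_i\cup S_i'$. Let $\rho$ be the tensor product of the $\rho_i(s_i,t_i)$ and a fixed state on the remaining parties. If $s_i,t_i<0$ for some $i$, then $H_i(s_i)$ shows that $[\rho]\notin K_\cS$. Otherwise, by (T1) and (T3), each factor can eventually be replaced by a positive semi-definite one without changing $\pi(\rho)$. Now apply Theorem \ref{Thm:count}.
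\end{proof}

\begin{Rem}
Add a purifying party of dimension $d_1\cdots d_n$ that belongs to no member of $\cS$. Then $K_\cS$ becomes the set of marginals of pure states, to which Fraser's complete family of polynomial matrix inequalities \cite{Fra} applies. By Theorem \ref{Thm:main}, no finite part of that family is complete if two members of $\cS$ intersect.
\end{Rem}

\section{Fermionic Density Matrices}\label{sec:fermions}
Throughout this section, $q,b,\lambda,\kappa,\mu$ are as in Section \ref{sec:general}. Two orbitals will play the role of party $0$, and $p$ further orbitals will carry the signs $y_j$. The remaining orbitals keep the particle number fixed. This correlates them with $y$, and we have to check that the correlation does not reveal the parity.

\begin{Prop}\label{Prop:fermions}
Let $2\leq p<\min(N,r-N)$. Then the $p$-body operators on $\bigwedge^N\C^r$ have a transition whose base point is a positive definite $p$-body density matrix. Its witness is positive semi-definite on the whole Fock space.
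\end{Prop}

\begin{proof}
Call the orbitals $3,\dots,p+2$ \emph{markers}, and call the last $R=r-p-2$ orbitals the \emph{reservoir}. We have $R\geq N-1\geq p$. Put $Z_j=2n_{j+2}-1$ for $1\leq j\leq p$, and
\[
\sigma(v)=v_1(n_1-n_2)+v_2(a_1^*a_2+a_2^*a_1).
\]
This one-body operator vanishes unless $n_1+n_2=1$. For $E\subset\{3,\dots,r\}$, let $\Pi_E$ be the projection in $\bigwedge^N\C^r$ onto the states whose occupied orbitals among $3,\dots,r$ are exactly $E$. Let $y_E$ be the corresponding eigenvalue of $Z$. If $|E|=N-1$, then $\Pi_E$ has rank two, and $\sigma(v)$ acts on its range by the matrix of Section \ref{sec:general}. If $|E|=N-2$, then $\Pi_E$ has rank one, and the orbitals $1$ and $2$ are both occupied.

Choose a random set $E$ of size $N-1$ as follows. First choose $y\in\{\pm1\}^p$ uniformly, and let $k(y)$ be the number of occupied markers. Then choose $N-1-k(y)$ reservoir orbitals uniformly. This is possible because $0\leq N-1-k(y)\leq R$. Every set $E$ of size $N-1$ has positive probability $w(E)$. Define
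\begin{align*}
\rho(s,t)&=\sum_{|E|=N-1}w(E)\,\Pi_E\big(I+(1-t)\sigma(b(y_E))\big)+\sum_{\substack{|E|=N-2\\ \chi(y_E)=-1}}\Pi_E,\\
H(s)&=\lambda(Z)-\sigma\big((\lambda b)(Z)\big)-(n_1+n_2-1)\mu(Z)+C(1-n_1)(1-n_2),
\end{align*}
where $C=\max|\mu|$. Condition (T1) is clear.

By Lemma \ref{Lem:disc}(a) and $p\geq2$, the witness is a $p$-body operator. On the subspace of Fock space where $Z=y$ and $n_1+n_2$ equals $0$, $1$ or $2$, it acts as
\[
\lambda(y)+\mu(y)+C,\qquad\lambda(y)\big(I-\sigma(b(y))\big),\qquad\kappa(1+\chi(y)),
\]
respectively. So it is positive semi-definite, and $\tr(H(s)\rho(s,t))=2^{1-p}\,t\sum_y\lambda(y)$. This proves (T2).

For (T3), take $u$ from Lemma \ref{Lem:disc}(b) and set
\[
D=\sum_{|E|=N-1}w(E)\chi(y_E)\,\Pi_E\,\sigma(u).
\]
Then $\rho(s,t)-D\succeq0$ for small $|t|$, and we claim that $\pi(D)=0$. Let $G=a_J^*a_{J'}$ with $|J|=|J'|\leq p$. The trace of $DG$ vanishes unless $J$ and $J'$ meet $\{3,\dots,r\}$ in the same set $T$. In that case $G=G_0n_T$, where $G_0$ is a number-preserving monomial in the orbitals $1$ and $2$. The number $c_0=\tr(\Pi_E\sigma(u)G_0)$ does not depend on $E$, and
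\[
\tr(DG)=c_0\,2^{-p}\sum_y\chi(y)\Pr(T\subset E\mid y).
\]
If $|T|=p$, then $G_0=I$ and $c_0=0$. So let $|T|\leq p-1$, and suppose that $T$ contains $i$ reservoir orbitals. Then
\[
\Pr(T\subset E\mid y)=\prod_{\substack{1\leq j\leq p\\ j+2\in T}}\frac{1+y_j}2\cdot\prod_{l=0}^{i-1}\frac{N-1-k(y)-l}{R-l}.
\]
Since $k(y)$ is affine in $y$, this function has degree at most $|T|\leq p-1$. It is therefore orthogonal to $\chi$, which proves the claim.

To examine the base point we use the following observation. If $T\subset\{3,\dots,r\}$ satisfies $|T|\leq p-1$, and $|T|<l\leq N-1$, then $T$ lies in sets $E$ of size $l$ of both parities. Indeed, there are a marker $j$ and a reservoir orbital $j'$ outside $T$. Since $l-1\leq r-4$, we can enlarge $T$ to a set of size $l-1$ that avoids both. Then we add either $j$ or $j'$.

The operator $\rho(0,0)$ commutes with $n_3,\dots,n_r$. So its $p$-body density matrix is block diagonal, with one block for each $T\subset\{3,\dots,r\}$ of size $p$, $p-1$ or $p-2$.
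\begin{itemize}
\item For $|T|=p$, the block is $\tr(\rho(0,0)n_T)$. It is positive because $T$ lies in a set of size $N-1$.
\item For $|T|=p-1$, the block is a $2\times2$ matrix that dominates
\[
\sum_{E\supset T,\ |E|=N-1}w(E)\big(I+\sigma(b(y_E))\big).
\]
Both parities occur in this sum, so the vectors $b(y_E)$ are not all equal, by Lemma \ref{Lem:disc}(c). Their weighted mean thus lies in the open unit disc, and the block is positive definite.
\item For $|T|=p-2$, the block is $\tr(\rho(0,0)n_1n_2n_T)$. It is positive by the observation with $l=N-2$.\qedhere
\end{itemize}
\end{proof}

\begin{Thm}\label{Thm:fermions}
Let $1\leq p\leq N\leq r$. If $p=1$ or $p\geq\min(N,r-N)$, then $K_{p,N,r}$ is a spectrahedron. Otherwise it fails to be locally basic at some positive definite point, and it has a point $x$ with
\[
\tau(K_{p,N,r},x)\geq(3/2)^m,\qquad m=\left\lfloor\frac{\min(N,r-N)}{p+1}\right\rfloor.
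\]
\end{Thm}

\begin{proof}
The first two assertions follow from Propositions \ref{Prop:easy} and \ref{Prop:fermions} and Corollary \ref{Cor:transition}. For the last one, write $N=N_1+\dots+N_m$ and $r=r_1+\dots+r_m$ with $N_i>p$ and $r_i-N_i>p$. Divide the orbitals into groups of sizes $r_i$, and let $(\rho_i,H_i)$ be the transition of Proposition \ref{Prop:fermions} for the $i$-th group. Regard $\rho=\bigotimes_i\rho_i(s_i,t_i)$ as an operator on $\bigwedge^N\C^r$ that is supported on $\bigotimes_i\bigwedge^{N_i}\C^{r_i}$.

If $s_i,t_i<0$ for some $i$, then $H_i(s_i)$ is a positive semi-definite $p$-body operator with $\tr(H_i(s_i)\rho)<0$. Otherwise, each $\rho_i$ can eventually be replaced by a positive semi-definite operator with the same $p$-body expectations. This does not change $\pi(\rho)$. Indeed, a $p$-body monomial has expectation zero unless it preserves the particle number of every group. If it does, its expectation is, up to a fixed sign, a product of $p$-body expectations within the groups. So Theorem \ref{Thm:count} applies to $[\rho]$.
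\end{proof}

Together with Remark \ref{Rem:minors}, this proves the second theorem of the introduction.

\begin{Exm}
The smallest case is that of the $15\times15$ two-body density matrices $\Gamma$ of three fermions in six orbitals. The conditions $P$, $Q$, $G$, $T_1$ and $T_2$ of \cite{Col}, \cite{GP} and \cite{Erd} are linear matrix inequalities in $\Gamma$. Add to them any finite number of necessary inequalities that are analytic for $\Gamma\succ0$. By Theorem \ref{Thm:fermions}, some positive definite $\Gamma$ of the correct trace satisfies all of them and does not come from any state.
\end{Exm}

\end{document}
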